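\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title[Cyclotomic units with one auxiliary prime]{Cyclotomic units with one auxiliary prime and higher Fitting ideals}
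\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ohshita bounded the $i$-th Fitting ideal of the plus-part of the cyclotomic Iwasawa module by an ideal $\mf{C}_i$, which is built from Kolyvagin derivatives of cyclotomic units with $i$ auxiliary primes. We determine $\mf{C}_i$ exactly, and prove that higher order derivatives at \emph{one} auxiliary prime already generate it, for every $i$. The result covers all real abelian fields, all primes $p$ including $2$, and all non-trivial characters of order prime to $p$. For odd $p$ and in the absence of trivial zeros, we also show that the relations satisfied by a single cyclotomic unit with two auxiliary primes give the class group up to isomorphism of Galois modules.
\end{abstract}

\maketitle

\section{Introduction}

Higher Fitting ideals see features of an Iwasawa module which the main conjecture does not, such as its number of generators. Kurihara \cite{Ku} computed them for minus-parts by means of Stickelberger elements. For the Iwasawa module $X$ of $\Q(\mu_p)^+$, Ohshita \cite{Oh1} introduced the higher cyclotomic ideals $\mf{C}_i$ and proved, for non-trivial characters $\chi$, that
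\[
\mf{C}_{0,\chi}\subseteq \Fitt_0(X'_\chi),\qquad
\ann(X_{\mathrm{fin},\chi})\Fitt_i(X'_\chi)\subseteq \mf{C}_{i,\chi}.
\]
Here $X_{\mathrm{fin}}$ is the maximal finite submodule of $X$ and $X'=X/X_{\mathrm{fin}}$. In these works, as in Kolyvagin's method in general, the $i$-th Fitting ideal is reached by using $i$ auxiliary primes at once. Thaine's earlier method \cite{Th} uses one prime at a time, and yields annihilators. In this paper, we show that Thaine's units suffice for all the Fitting ideals, with no error term.

To state the results, let $p$ be any prime number, $F_0$ any real abelian field, and $F_\infty=\bigcup_m F_m$ its cyclotomic $\Z_p$-extension. Put $\Lambda=\Z_p[[\Gal(F_\infty/\Q)]]$ and $X=\varprojlim A_m$, where $A_m$ is the $p$-part of the class group of $F_m$. Let $\Delta$ be the prime-to-$p$ part of $\Gal(F_\infty/\Q)$ and $\chi\colon\Delta\to\overline{\Q}_p^\times$ a non-trivial character. Let $S$ consist of $p$ and the primes ramified in $F_0$. Let $S_0\subseteq S$ be the set of \emph{trivial zeros}, that is, of those $v\in S$ whose decomposition group in $\Delta$ is killed by $\chi$. We write $X^S$ for the analogue of $X$ formed with $S$-class groups. The second Iwasawa cohomology of $\Z_p(1)$ gives a module $\nabla_\infty$ with an exact sequence
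\begin{equation}\label{nablainf}
0\longrightarrow X^S_\chi\longrightarrow\nabla_\infty\longrightarrow\bigoplus_{v\in S_0}\Lambda_\chi/J_v\longrightarrow0
\end{equation}
(cf.\ \S\ref{limit}), where $J_v$ is generated by the $g-1$ with $g$ in the decomposition group of $v$. For a module $B$ and a submodule $B'$, we put
\[
\Fitt_i(B;B')=\sum_{x_1,\dots,x_i\in B'}\Fitt_0\big(B/\langle x_1,\dots,x_i\rangle\big).
\]
This equals $\Fitt_i(B)$ when $B'=B$.

Let $\ell$ be a prime which splits completely in $F_m$ and is congruent to $1$ modulo $2Q$, where $Q$ is a large power of $p$. The subfield of degree $Q$ of $\Q(\mu_\ell)$ gives a cyclic extension $F_m(\ell)/F_m$, with a generator $\sigma_\ell$ of its Galois group and a cyclotomic unit $c_\ell$. We consider the derivatives
\[
D_\ell^{(j)}c_\ell,\qquad D_\ell^{(j)}=\sum_{a=0}^{Q-1}\binom{a}{j}\sigma_\ell^a .
\]
The ideal $\mf{T}_{i,\chi}$ of $\Lambda_\chi$ is defined in the same way as $\mf{C}_{i,\chi}$, but with the elements $D^{(j)}_\ell c_\ell$ $(1\le j\le i)$ in place of the Kolyvagin derivatives $D^{(1)}_{\ell_1}\cdots D^{(1)}_{\ell_j}c_{\ell_1\cdots\ell_j}$ (cf.\ Definition \ref{ideals}). For both ideals, we require the primes of $S_0$ to be $Q$-th powers modulo the auxiliary primes.

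\begin{thm}\label{main}
Let $\chi$ be non-trivial. For all $i\ge0$ we have
\[
\mf{T}_{i,\chi}=\mf{C}_{i,\chi}=\Fitt_i(\nabla_\infty;X^S_\chi).
\]
In particular, the following hold.
\begin{enumerate}
\item If $S_0=\emptyset$, then $\mf{T}_{i,\chi}=\mf{C}_{i,\chi}=\Fitt_i(X_\chi)$.
\item Suppose that $p\nmid[F_0:\Q]$ and $S_0=\{p\}$, and let $\gamma$ be a topological generator of $\Gal(F_\infty/F_0)$. Then $\mf{T}_{i,\chi}=(\gamma-1)\Fitt_i(X^S_\chi)$. If $p$ is odd and $\mf{X}$ is the $p$-ramified Iwasawa module of $F_\infty$, then
\[
\Fitt_i(X_\chi)=\mf{T}_{i,\chi}+\Fitt_i(\mf{X}_\chi).
\]
\end{enumerate}
\end{thm}

Case (1) contains the setting of \cite{Oh1}. Since it concerns $X$ rather than $X'$, it keeps its content when Greenberg's conjecture holds. If $p\nmid[F_0:\Q]$, we may shrink $F_0$ so that $\chi$ is faithful, and then (1) and (2) exhaust all cases. We in fact prove a formula at each finite level, in which the order $i$ may be distributed among the auxiliary primes in any prescribed way (Theorem \ref{finite}). That formula is false for the trivial character (Example \ref{trivial}).

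In Theorem \ref{main} the prime $\ell$ varies, and Fitting ideals do not determine a module. Our second theorem uses one fixed unit and gives the module itself. Put $R=\Z/p^N[\Gal(F_m/\Q)]_\chi$. For $n=\ell_1\ell_2$, put $H_n=\Gal(F_m(n)/F_m)\simeq(\Z/Q)^2$, and let $c_n\in(F_m(n)^\times/p^N)_\chi$ be the cyclotomic unit.

\begin{thm}\label{two}
Suppose that $p$ is odd, $\chi$ is non-trivial and $S_0=\emptyset$. Fix $m$ and $N$. For every sufficiently large $Q$, there are infinitely many $n=\ell_1\ell_2$ such that the $H_n$-coinvariants of the annihilator of $c_n$ satisfy
\[
\big(\ann_{R[H_n]}(c_n)\big)_{H_n}\simeq (A_m/p^N)_\chi\oplus R^2
\]
as $R$-modules.
\end{thm}

By the Krull--Schmidt theorem, this determines $(A_m/p^N)_\chi$, however many generators it needs.

We compare these results with the work which followed \cite{Oh1}. For odd $p$, degree prime to $p$ and $\chi(p)\ne1$, Ohshita \cite{Oh2} proved that $\mf{C}_{i,\chi}$ and $\Fitt_i(X_\chi)$ agree at all primes of height one. Burns, Kurihara and Sano (\cite{BKS} Theorem 1.5 and Corollary 1.7) introduced relative Fitting ideals and computed them exactly by Rubin--Stark elements of rank $i+1$, attached to $i$ auxiliary primes. This is the closest earlier result, and our formula for $\mf{C}_{i,\chi}$ is its counterpart for Kolyvagin derivatives. For Kolyvagin systems, Burns, Sakamoto and Sano \cite{BSS} proved one inclusion over Gorenstein rings, and equality over principal ideal rings. Over $\Z_p[[T]]$ with $p\ge5$, Angurel \cite{An} obtained equality up to finite index, and equality under a further hypothesis which excludes finite submodules. All these results let the number of auxiliary primes grow with $i$. The main point here is that this is unnecessary.

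Our analytic input is the case $i=0$ of the theorem of \cite{BKS}, which rests on the equivariant Tamagawa number conjecture proved in \cite{BG} and \cite{Fl}. It describes $c_\ell$ by the maximal minors of a deformation $M+tM_1+\cdots$ of a relation matrix $M$, bordered by one row and one column. Kolyvagin's method controls the border, which lowers the size of the minors by one for each prime. We control $M_1$ as well: a reciprocity law expresses it by the Frobenius of $\ell$ in a fixed Heisenberg extension. This step is modelled on R\'edei reciprocity and governing fields (cf.\ \cite{St}). The operators $D_\ell^{(j)}$ are due to Darmon \cite{Da}. Theorem \ref{two} is an unconditional tame analogue of the description of class groups by cyclotomic units which Kraft and Schoof \cite{KS} obtained under Greenberg's conjecture.

\begin{rem}
If $p$ is odd, $p\nmid[F_0:\Q]$ and $S_0=\emptyset$, then one fixed prime $\ell$, taken from a set of positive density, gives the structure of $A_{0,\chi}$. See Corollary \ref{dvr}. This is a one-prime form of the structure theorem of Kolyvagin and Rubin (cf.\ \cite{MR} Theorem 4.5.9).
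\end{rem}

\subsection*{Notation}
Galois modules are written additively. We put $\mc{O}=\Z_p[\mathrm{Im}\,\chi]$ and $B_\chi=B\otimes_{\Z[\Delta]}\mc{O}$, and denote the residue field of $\mc{O}$ by $k$. For a finite set $\Sigma$ of primes, $G_\Sigma$ is the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. For a place $v$, $G_v\subset\Gal(\overline{\Q}/\Q)$ is a decomposition group, and $\Fr_v\in G_v$ is an arithmetic Frobenius if $v$ is finite. We write $B(\rho)$ for $B$ with the Galois action given by a character $\rho$. Let $\omega$ be the mod $p$ cyclotomic character. We fix an identification $\mu_p=\Fp(\omega)$. The dual of a $k$-vector space $E$ is $E^\vee$.

\section{Preliminaries}

Unless a tower is mentioned, $F$ is an arbitrary real abelian field, with $\Delta$, $\chi\ne1$, $S$ and $S_0$ defined as in \S1. Fix $N\ge1$, and put
\[
R=\Z/p^N[\Gal(F/\Q)]_\chi,\qquad A=\big(\mathrm{Cl}(\mc{O}_F[1/S])/p^N\big)_\chi .
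\]
The ring $R$ is finite, local and self-injective. So $B^*=\Hom_R(B,R)$ is an exact functor and a duality on finite modules, and the annihilator of the maximal ideal $\mf{m}$ is a principal ideal $sR\simeq k$. If $S_0=\emptyset$, the primes above $S$ do not contribute to $\chi$-parts, and $A=(\mathrm{Cl}(F)/p^N)_\chi$.

Let $\rho\colon G_S\to R^\times$ be the tautological character. We regard $\chi$ also as a $k$-valued character, and put $\chi'=\omega\chi^{-1}$. Then
\begin{equation}\label{distinct}
\chi\ne\chi',\qquad \chi,\chi'\notin\{1,\omega\}.
\end{equation}
For odd $p$, this holds because $\chi\neq1$ is even and $\omega$ is odd. For $p=2$, it holds because $\omega=1$ and $\chi\ne1$ has odd order.

\subsection{}
Let $\Sigma\supseteq S$, and let $B$ be a finite $p$-primary $G_\Sigma$-module on which $G_\infty$ acts trivially. We use continuous inhomogeneous cochains. The complex of compactly supported cochains has terms and differential
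\[
C^j(G_\Sigma,B)\oplus\bigoplus_{v\in\Sigma\cup\{\infty\}}C^{j-1}(G_v,B),\qquad
d\big(x_0,(x_v)\big)=\big(dx_0,(x_0|_{G_v}-dx_v)\big).
\]
Let $C_\Sigma(B)$ be its quotient by the subcomplex $C^0(G_\infty,B)$, which lies in degree one. For $j\ge2$, Poitou--Tate duality (\cite{Ne} \S\S5.4 and 5.7) identifies $H^j(C_\Sigma(B))$ with the Pontryagin dual of $H^{3-j}(G_\Sigma,\Hom(B,\mu_{p^\infty}))$. For cocycles $y\in C^2_\Sigma(k(\chi))$ and $a\in C^1(G_\Sigma,k(\chi'))$, the pairing is
\begin{equation}\label{pairing}
\langle y,a\rangle=\sum_{v\in\Sigma\cup\{\infty\}}\inv_v(y_v\cup a-\Xi)\in k,\qquad\text{where } d\Xi=y_0\cup a .
\end{equation}
Similarly, let $E$ be a finite $k$-vector space, and $\zeta$ a $3$-cocycle of $G_\Sigma$ with values in $E(\omega)$ which vanishes on $G_v$ for all $v\in\Sigma\cup\{\infty\}$. Then $\zeta=d\Xi$ for some $\Xi$, and $\Tr\zeta=-\sum_v\inv_v\Xi\in E$ is independent of $\Xi$. The map $\Tr$ commutes with linear maps in $E$, and $\langle(y_0,0),a\rangle=\Tr(y_0\cup a)$.

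\begin{prop}\label{cohom}
\begin{enumerate}
\item The cohomology of $C_\Sigma(k(\chi))$ lies in degrees $1$ and $2$, and $\dim H^2=\dim H^1+1$.
\item Put $Y=\bigoplus_{v\in S_0}H^0(G_v,R(\rho))$. There is an exact sequence
\[
0\longrightarrow Y\longrightarrow H^1(C_S(R(\rho)))\longrightarrow A^*\longrightarrow0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The vanishing in (1) follows from duality and \eqref{distinct}. By Tate's formulas, $h^0-h^1+h^2$ is $0$ for $G_\Sigma$ (as $\chi$ is even), $-1$ for $G_p$, and $0$ for the other finite places. For $G_\infty$ we have $h^1=h^2$, and $H^0$ has been removed. This proves (1).

We have $H^0(G_S,R(\rho))=0$, and $H^0(G_v,R(\rho))=0$ for $v\in S\setminus S_0$. Since $R$ is cohomologically trivial over $\Gal(F/\Q)$, restriction to $F$ identifies the locally trivial classes in $H^1(G_S,R(\rho))$ with the locally trivial equivariant homomorphisms to $R$. By class field theory, these form $A^*$.
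\end{proof}

We put $\nabla=H^1(C_S(R(\rho)))^*$. It contains $A$, with quotient $Y^*$. By duality, $\nabla$ is the group of classes in $H^2(\mc{O}_F[1/S],\mu_{p^N})_\chi$ which vanish at the infinite places.

Fix $g_0\in\Gal(\overline{\Q}/\Q)$ with $\chi(g_0)\ne1$, and call $x\in C^1_\Sigma$ \emph{normalized} if $x_0(g_0)=0$. As $\rho(g_0)-1$ is a unit, the normalized cochains form a complement of $dC^0_\Sigma$. Hence each class in $H^1$ has a unique normalized representative. Since $A=A^{**}$, there is a unique cocycle
\[
\beta\colon G_S\longrightarrow A
\]
such that $x_0=\phi\circ\beta$ for every normalized cocycle $x\in C_S^1(R(\rho))$ with image $\phi\in A^*$.

\subsection{}
Let $C$ be a complex of free $R$-modules. We call a subcomplex $P$ of free modules a \emph{model} of $C$ if $P\otimes k\to C\otimes k$ is injective and a quasi-isomorphism. The following is a form of the homological perturbation lemma.

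\begin{lem}\label{perturb}
\begin{enumerate}
\item $C$ has a model $P$ with $dP\subseteq\mf{m}P$.
\item Let $P$ be any model of $C$. Let $H$ be a finite abelian $p$-group, and $\mf{a}$ the augmentation ideal of $R[H]$. Let $d+\delta$ be an $R[H]$-linear differential on $C\otimes R[H]$ with $\delta\equiv0\pmod{\mf{a}}$. Then there is a graded $R[H]$-linear projection $\pi'\colon C\otimes R[H]\to P\otimes R[H]$ which is a quasi-isomorphism for the differential $d+\pi'\delta$ on the target. Its reduction $\pi\colon C\to P$ is a chain map with contractible kernel.
\end{enumerate}
\end{lem}

\begin{proof}
Write $C\otimes k=\bar P\oplus\bar E\oplus d\bar E$ with $d$ injective on $\bar E$, where $d\bar P=0$ in case (1) and $\bar P=P\otimes k$ in case (2). The maximal ideals are nilpotent, so any lift of a basis is a basis. In case (1), lifting gives $C=P_0\oplus E\oplus dE$, and we take $P=\{x\in P_0\oplus E\mid dx\in P_0\oplus E\}$. This subcomplex is the graph of a map $P_0\to\mf{m}E$. In case (2), put $E'=E\otimes R[H]$. Then $C\otimes R[H]$ is the direct sum of $P\otimes R[H]$ and the contractible subcomplex $E'\oplus(d+\delta)E'$, and we let $\pi'$ be the projection.
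\end{proof}

The terms of $C_S(R(\rho))$ are flat, hence free. We apply (1), choosing $P_0^1\oplus E^1$ to be the module of normalized cochains, and fix the resulting model
\[
M\colon P^1\longrightarrow P^2 .
\]
The ranks are $h$ and $h+1$ for some $h\ge 0$. The kernel of $M$ consists of all normalized cocycles, so it contains $Y$. Let $Z\subseteq P^{1*}$ be the annihilator of $Y$, and $Z_0\subseteq Z$ the span of the rows of $M$. Then
\[
\nabla=P^{1*}/Z_0,\qquad A=Z/Z_0 .
\]
Finally, we put
\[
V=H^1(G_S,k(\chi')),\qquad U=P^2\otimes k=V^\vee,\qquad W=A/\mf{m}A .
\]

\subsection{}\label{limit}
Let $F=F_m$, and mark by a dash the objects attached to $m'\ge m$ and $N'\ge N$. Let $J$ be the kernel of $R'\to R$. The annihilator of $J$ in $R'$ is isomorphic to $R$, so the normalized cocycles for $R$ are those for $R'$ which are killed by $J$. Dually, $\nabla'/J\nabla'=\nabla$. The induced map $A'\to A$ is the norm. It is surjective, because the cokernel of the norm on $S$-class groups is a quotient of $\Gal(F_{m'}/F_m)$, on which $\Delta$ acts trivially.

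Put $\nabla_\infty=\varprojlim_{m,N}\nabla$. Since all terms are finite, we obtain \eqref{nablainf}. Moreover, $\nabla_\infty$ is finitely generated, $\nabla_\infty\otimes_{\Lambda_\chi}R=\nabla$, and the image of $X^S_\chi$ in $\nabla$ is $A$.

\section{Fitting ideals}

\subsection{}\label{relative}
Over any noetherian ring, write $B=L/L_0$ and $B'=L_1/L_0$ with $L$ free of rank $h$. Then $\Fitt_i(B;B')$ is generated by the determinants of $h$ vectors of $L_1$, of which at least $h-i$ lie in $L_0$. Hence $\Fitt_i(B;B)=\Fitt_i(B)$. If $L_1$ is free of rank $h$, we obtain $\Fitt_i(B;B')=\Fitt_0(B/B')\Fitt_i(B')$. These ideals commute with passage to a quotient ring, if $B'$ is replaced by its image. We put
\[
\mc{F}_i=\Fitt_i(\nabla;A),\qquad \mc{F}_{-1}=0,\qquad \gr_i=\mc{F}_i/(\mc{F}_{i-1}+\mf{m}\mc{F}_i).
\]

We regard $\mc{T}=U\otimes W$ as a subspace of degree two in the exterior algebra of $U\oplus W$, and write $\mc{T}^j$ for the span of the $j$-fold products. For $\tau=\sum_a u_aw_a\in\mc{T}$, put $\exp\tau=\prod_a(1+u_aw_a)=\sum_j\tau^{[j]}$, with $\tau^{[j]}\in\mc{T}^j$. Up to sign, the coordinates of $\tau^{[j]}$ are the $j\times j$ minors of $\tau$. We have $\exp(\tau+\tau')=\exp\tau\exp\tau'$.

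We use the same notation in the exterior algebra of $P^2\oplus P^{1*}$, which contains $M$. Fix bases, and let $\int$ denote the coefficient of top degree. For $y_0,\dots,y_i\in P^2$ and $z_1,\dots,z_i\in Z$, consider
\[
\int y_0\,(y_1z_1)\cdots(y_iz_i)\exp M .
\]
If the $y_j$ are distinct basis vectors, this is, up to sign, the determinant of $z_1,\dots,z_i$ and the $h-i$ rows of $M$ with the complementary indices. So these values generate $\mc{F}_i$ for $i\le h$, and such a value lies in $\mc{F}_{i-1}$ if some $z_j$ lies in $Z_0$. As $\gr_i=0$ for $i>h$, we obtain for every $i$ a \emph{surjective} linear map
\[
\lambda_i\colon U\cdot\mc{T}^i\longrightarrow\gr_i .
\]

\subsection{}
We now differentiate a bordered determinant. A bar denotes the image in $U$, $W$ or $\mc{T}$.

\begin{lem}\label{det}
Let $\mc{M}\colon P^1\oplus R^r\to P^2\oplus R^r$ be a matrix over $R[t_1,\dots,t_r]$ with constant term $\left(\begin{smallmatrix}M&0\\ z&0\end{smallmatrix}\right)$, where $z$ has rows $z_1,\dots,z_r$. Assume that all coefficients of $\mc{M}$ vanish on $Y\subseteq P^1$. Let $y$ be any column of polynomials, and $\nu=(\nu_1,\dots,\nu_r)$ a tuple of positive integers with sum $i$.
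\begin{enumerate}
\item The coefficient of $t^\nu$ in $\det(y\,|\,\mc{M})$ lies in $\mc{F}_i$.
\item Let $M_j\in P^2\otimes Z$ be the coefficient of $t_j$ in the upper left block. Assume that the linear part of the $j$-th column of the upper right block is $t_ju_j$ modulo $\mf{m}$, with $u_j\in U$. Let $y_0$ be the $P^2$-component of the constant term of $y$. Then the class of the above coefficient in $\gr_i$ is
\[
\pm\lambda_i\Big(\bar y_0\prod_{j=1}^r (u_j\bar z_j)\,\bar M_j^{[\nu_j-1]}\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take the Laplace expansion along the $h$ columns of $P^1$, and expand each row of the resulting $h\times h$ minors into monomials. All coefficient rows lie in $Z$. The complementary minors lie in $(t_1,\dots,t_r)^r$. So a term of degree $i$ involves at most $i-r$ non-constant coefficients of upper rows, and at most $r$ lower rows. Its other rows are rows of $M$. This proves (1).

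The term lies in $\mc{F}_{i-1}$ unless both bounds are attained. In that case, all lower rows occur through their constant terms, and the $i-r$ upper rows occur through their linear terms. The complementary minor then lies in the upper rows and contributes in degree $r$. Let $w_j$ be the linear part of the $j$-th column of the upper right block. It follows that, modulo $\mc{F}_{i-1}$, the part of degree $i$ of $\det(y\,|\,\mc{M})$ is that of
\[
\det\begin{pmatrix}y_0&M+\sum t_jM_j&w\\0&z&0\end{pmatrix}
=\pm\int y_0\prod_j(w_jz_j)\prod_j\exp(t_jM_j)\,\exp M .
\]
Taking the coefficient of $t^\nu$ gives (2).
\end{proof}

\section{Cyclotomic units and the cyclotomic ideals}

\subsection{}
Let $Q\ge p^N$ be a power of $p$. Let $\mc{S}_Q$ be the set of primes $\ell\equiv1\pmod{2Q}$ which split completely in $F$, and modulo which every $v\in S_0$ is a $Q$-th power. Let $\Q(\ell)$ be the subfield of degree $Q$ of $\Q(\mu_\ell)$; it is real. Choose a generator $\sigma_\ell$ of its Galois group $H_\ell$. For a product $n=\ell_1\cdots\ell_r$ of $r\ge0$ distinct primes in $\mc{S}_Q$, we put
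\begin{gather*}
F(n)=F\,\Q(\ell_1)\cdots\Q(\ell_r),\qquad H_n=\prod_jH_{\ell_j},\qquad R_n=R[H_n],\\
\Sigma=S\cup\{\ell_1,\dots,\ell_r\},\qquad t_j=\sigma_{\ell_j}^{-1}-1 .
\end{gather*}
Write the projection $\eta\colon G_\Sigma\to H_n$ as $\eta=\prod_j(1+t_j)^{\psi_j}$, with $\psi_j\colon G_\Sigma\to\Z/Q$.

Let $\mf{f}$ be the least common multiple of $p$ and the conductor of $F$, and $\zeta$ a primitive $\mf{f}n$-th root of unity. We define
\[
c_n=\tfrac12\,N_{\Q(\zeta)/F(n)}(1-\zeta)\in F(n)^\times_\chi,
\]
and use the same symbol for its image modulo $p^N$. This makes sense also for $p=2$. Indeed, $F(n)^\times_\chi$ is torsion-free. By \eqref{distinct} we can choose an odd prime $q\notin\Sigma$ with $\chi(q)\ne\omega(q)$, and then $\delta_q=1-q\Fr_q^{-1}$ is invertible on $\chi$-parts. The number $(1-\zeta)^{\delta_q}$ is real, and its norm $c_{n,q}$ from $\Q(\zeta)^+$ to $F(n)$ has $\chi$-part $\delta_qc_n$.

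Put $L=F(n)$ and $G=\Gal(L/\Q)$. Let $L_q^\times$ be the group of elements congruent to $1$ at all places above $q$, and $E_q$ its subgroup of $\Sigma$-units. Let $\mc{S}(L)$ be the cokernel of the map $\prod_w\Z\to\Hom(L_q^\times,\Z)$ given by the valuations at the finite places $w\nmid q\mf{f}n$, with the contragredient action. Let $\#$ be the involution of $\Z[G]$ which inverts the elements of $G$. The element $c_{n,q}$ is the Rubin--Stark element of rank one for these data, up to sign and conjugation. The next theorem is \cite{BKS} Theorem 1.5 (i), whose hypothesis holds over $\Q$ by \cite{BG} and \cite{Fl}.

\begin{thm}[Burns--Kurihara--Sano]\label{bks}
We have
\[
\Fitt_1(\mc{S}(L))^{\#}=\{\varphi(c_{n,q})\mid\varphi\in\Hom_{\Z[G]}(E_q,\Z[G])\}.
\]
\end{thm}

\begin{cor}\label{input}
Let $I_n$ be the ideal of all $\varphi(c_n)$, where $\varphi\colon(F(n)^\times/p^N)_\chi\to R_n$ is $R_n$-linear. Then $I_n=\Fitt_1\big(H^2(C_\Sigma(R_n(\rho\eta)))\big)$.
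\end{cor}

\begin{proof}
We project Theorem \ref{bks} to $R_n$. As $L_q^\times$ is a free abelian group, $\mc{S}(L)/p^N$ is dual to the kernel of $L_q^\times/p^N\to\bigoplus_w\Z/p^N$. The multiplicative groups of the residue fields above $q$ are killed by $\delta_q$, so they have trivial $\chi$-part. Hence the $\chi$-part of this kernel consists of the elements of $(L^\times/p^N)_\chi$ with trivial valuations outside $\Sigma$. By Kummer theory and Shapiro's lemma, it is $H^1(G_\Sigma,R_n(\rho^{-1}\eta^{-1})\otimes\mu_{p^N})$. The involution $\#$ turns its contragredient dual into its $R_n$-linear dual, which is $H^2(C_\Sigma(R_n(\rho\eta)))$.

On the other side, every equivariant map $E_q\to\Z/p^N[G]$ lifts to $\Z[G]$, since $E_q$ is $\Z$-free. Also $(E_q/p^N)_\chi$ injects into $(L^\times/p^N)_\chi$, and $R_n$ is self-injective. So the right hand side projects onto $I_n$.
\end{proof}

\subsection{}
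Let $\nu=(\nu_1,\dots,\nu_r)$ be a possibly empty tuple of positive integers. Let $Q_\nu$ be the least power of $p$ which is at least $p^N\max(1,\nu_1,\dots,\nu_r)$, and take $Q\ge Q_\nu$. Put $D^\nu_n=\prod_jD_{\ell_j}^{(\nu_j)}$.

\begin{dfn}\label{ideals}
Let $\mf{D}_\nu\subseteq R$ be the ideal generated by all $f(D_n^\nu c_n)$, where $\ell_1,\dots,\ell_r$ are distinct primes in $\mc{S}_Q$ and $f\colon(F(n)^\times/p^N)_\chi\to R$ is $R$-linear. Taking $Q=Q_\nu$ in each term, we put
\begin{align*}
\mf{C}_{i,F,N,\chi}&=\mf{D}_\emptyset+\mf{D}_{(1)}+\mf{D}_{(1,1)}+\dots+\mf{D}_{(1,\dots,1)},\\
\mf{T}_{i,F,N,\chi}&=\mf{D}_\emptyset+\mf{D}_{(1)}+\mf{D}_{(2)}+\dots+\mf{D}_{(i)},
\end{align*}
where each sum has $i+1$ terms. Let $\mf{C}_{i,\chi}$ be the ideal of elements of $\Lambda_\chi$ whose image lies in $\mf{C}_{i,F_m,N,\chi}$ for all $N>m\ge0$. We define $\mf{T}_{i,\chi}$ likewise.
\end{dfn}

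\begin{rem}
For $F_0=\Q(\mu_p)^+$, this is the ideal $\mf{C}_{i,\chi}$ of \cite{Oh1}. Indeed, the injection $F_m^\times/p^N\to F_m(n)^\times/p^N$ sends the class $\kappa(\xi)_\chi$ used there to a conjugate of $(\sigma_e-1)D_n^{(1,\dots,1)}c_n$. Here $e$ is an integer which generates $\Z_p^\times$, so $\sigma_e-1$ is a unit of $R_n$. Homomorphisms to $R$ extend by self-injectivity. The omission in \cite{Oh1} of the primes dividing $e$ has no effect, by Theorem \ref{finite}.
\end{rem}

Since $p^N$ divides $\binom{Q}{a}$ for $1\le a\le\nu_j$, the ring $R_n$ maps onto $R[t_1,\dots,t_r]/(t_1^{\nu_1+1},\dots,t_r^{\nu_r+1})$. So the coefficient of $t^\nu$ in an element of $R_n$ is well-defined.

\begin{lem}\label{coeff}
For fixed $n$, the values $f(D_n^\nu c_n)$ are exactly the coefficients of $t^\nu$ in the elements of $I_n$.
\end{lem}

\begin{proof}
The formula $\varphi(x)=\sum_{\sigma\in H_n}f(\sigma x)\sigma^{-1}$ gives a bijection between the $R$-linear maps $f$ to $R$ and the $R_n$-linear maps $\varphi$ to $R_n$. Now expand $\sigma_{\ell_j}^{-a}=(1+t_j)^a$.
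\end{proof}

\subsection{}\label{matrix}
We construct a matrix whose maximal minors generate $I_n$. The group $G_{\ell_j}$ acts trivially on $R(\rho)$. Let $\mb{e}_j\in C^1_\Sigma(R(\rho))$ be the element $1\in C^0(G_{\ell_j},R)$. Let $\mb{u}_j\in C^2_\Sigma(R(\rho))$ be the unramified homomorphism $G_{\ell_j}\to R$ which sends $\Fr_{\ell_j}$ to $1$. Both are cocycles.

We embed $P^1$ in $C^1_\Sigma(R(\rho))$ by inflation, with component $0$ at each $\ell_j$. We embed $P^2$ in $C^2_\Sigma(R(\rho))$ by inflation, letting $y_{\ell_j}$ be the unique unramified cochain with $dy_{\ell_j}=y_0|_{G_{\ell_j}}$ and $y_{\ell_j}(\Fr_{\ell_j})=0$. Then $dP^2=0$, and for $x\in P^1$ we have
\[
dx=Mx+\sum_jz_j(x)\mb{u}_j,\qquad z_j(x)=x_0(\Fr_{\ell_j}).
\]
The row $z_j$ lies in $Z$, and its class in $A$ is $\beta(\Fr_{\ell_j})$. Unramified $2$-cocycles have invariant $0$. Hence, modulo $\mf{m}$, the $\mb{u}_j$ are orthogonal to $V$ under \eqref{pairing}, and the embedding of $P^2$ preserves the pairing with $V$.

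\begin{lem}
The subcomplex $P_n=[P^1\oplus\bigoplus_jR\mb{e}_j\to P^2\oplus\bigoplus_jR\mb{u}_j]$ is a model of $C_\Sigma(R(\rho))$.
\end{lem}

\begin{proof}
We work modulo $\mf{m}$, where injectivity is clear. The global component of a normalized $1$-cocycle vanishes on each $G_{\ell_j}$, so it factors through $G_S$, and the cocycle lies in $P_n^1$. Thus the map on $H^1$ is bijective. A class in $H^1(G_\Sigma,k(\chi'))$ orthogonal to all $\mb{u}_j$ is unramified at the $\ell_j$, and hence lies in $V$. If it is also orthogonal to $P^2$, it vanishes. Thus the map on $H^2$ is surjective, and it is bijective by Proposition \ref{cohom} (1).
\end{proof}

As a graded module, $C_\Sigma(R_n(\rho\eta))$ is $C_\Sigma(R(\rho))\otimes R_n$. Choose $\varepsilon_{v,j}\in R$ for $v\in S$, and put $\varepsilon_{v,j}=0$ for the other places. Multiply the $v$-component by the unit $1+\sum_j\varepsilon_{v,j}t_j$. The differential then becomes $d+\delta$, where
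\[
\delta x=\Big((\eta-1)\cup x_0,\ \big(\textstyle\sum_j\varepsilon_{v,j}t_j\,x_0|_{G_v}-(\eta-1)\cup x_v\big)_v\Big).
\]
Here $((\eta-1)\cup x)(g,g',\dots)=(\eta(g)-1)\rho(g)x(g',\dots)$. Lemma \ref{perturb} (2) gives a matrix $\mc{M}=d+\pi'\delta$ from $P^1_n\otimes R_n$ to $P_n^2\otimes R_n$. By Corollary \ref{input},
\begin{equation}\label{minors}
I_n=\{\det(y\,|\,\mc{M})\mid y\in P_n^2\otimes R_n\}.
\end{equation}
We represent the entries of $\mc{M}$ by polynomials of degree less than $Q$ in each $t_j$. By the definition of $\mc{S}_Q$, $\eta$ is trivial on $G_v$ for $v\in S_0$. So $\delta Y=0$, and $\mc{M}$ satisfies the standing assumptions of Lemma \ref{det}. The coefficient of $t_j$ in $\mc{M}$ is $\pi\delta_j$, where
\begin{equation}\label{first}
\delta_jx=\big(\psi_j\cup x_0,\ (\varepsilon_{v,j}\,x_0|_{G_v}-\psi_j\cup x_v)_v\big).
\end{equation}
Finally, a cocycle $y\in C^2_\Sigma(k(\chi))$ is cohomologous to $\pi y$. Therefore
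\begin{equation}\label{component}
\text{the $U$-component of $\pi y$ is the linear form }\langle y,\cdot\,\rangle\text{ on }V.
\end{equation}

\section{A reciprocity law and the Chebotarev density theorem}

\subsection{}\label{heis}
Choose a linear family of cocycles representing $V$. It defines a cocycle $\alpha\colon G_S\to U(\chi')$. Let $\bar\beta\colon G_S\to W(\chi)$ be the reduction of $\beta$, and put $\xi=\bar\beta\cup\alpha$, a $2$-cocycle with values in $\mc{T}(\omega)$. It vanishes on $G_\infty$, as $\bar\beta$ does. Let $\mc{T}_0\subseteq\mc{T}$ be the $k$-span of the $\inv_v\xi$ with $v\in S$.

If $S_0=\emptyset$, then $\mc{T}_0=0$. Indeed, for $v\in S$ the map $H^1(G_v,sR(\rho))\to H^1(G_v,R(\rho))$ is then injective, so $\bar\beta|_{G_v}$ is a coboundary.

Since $\Z[1/S]$ has trivial class group, a class in $H^2(G_S,\mu_p)$ is determined by its local invariants. So we can fix a cochain
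\[
\theta\colon G_S\longrightarrow(\mc{T}/\mc{T}_0)(\omega),\qquad d\theta=\xi .
\]
Put $\Omega=F(\mu_{2Q},\,v^{1/Q}:v\in S)$, and let $\mc{G}\subseteq G_S$ be the subgroup which fixes $\Omega$. On $\mc{G}$, the maps $\alpha$ and $\beta$ are $G_S$-equivariant homomorphisms, and
\[
\theta(gg')=\theta(g)+\theta(g')-\alpha(g')\bar\beta(g).
\]
Put $\{g,g'\}_\pm=\alpha(g)\bar\beta(g')\pm\alpha(g')\bar\beta(g)$. It follows that multiplying an element of $\mc{G}$ by a commutator $gg'g^{-1}g'^{-1}$ of $\mc{G}$ does not change $\alpha$ and $\beta$, and adds $\{g,g'\}_-$ to $\theta$.

\begin{lem}\label{span}
The pairs $(\alpha(g),\bar\beta(g))$ with $g\in\mc{G}$ span $U\oplus W$ over $k$.
\end{lem}

\begin{proof}
Let $B$ be $k(\chi)$ or $k(\chi')$. The abelian group $\Gal(F(\mu_{2Q})/\Q)$ acts on $B$ by a non-trivial character, so it has no cohomology in $B$. It acts on $\Gal(\Omega/F(\mu_{2Q}))/p$ by $\omega$, so this module has no non-zero equivariant map to $B$. Hence $H^1(\Gal(\Omega/\Q),B)=0$, and restriction to $\mc{G}$ is injective on $H^1(G_S,B)$. This means that the span projects onto $U$ and onto $W$. The span is stable under $G_S$, which acts on the two summands by distinct characters.
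\end{proof}

\begin{prop}\label{generate}
Let $j\ge1$. The elements $\alpha(g)\bar\beta(g)\,\tau^{[j-1]}$, where $g\in\mc{G}$ and $\tau\in\mc{T}$ lifts $\theta(g)$, span $\mc{T}^j$.
\end{prop}

\begin{proof}
By Lemma \ref{span} and bilinearity, each of the two families $\{g,g'\}_+$ and $\{g,g'\}_-$ spans $\mc{T}$. By polarization, so do the elements $\alpha(g)\bar\beta(g)$.

Fix $g$ and $\tau$, and let $\gamma_1,\dots,\gamma_{j-1}$ be elements of the form $\{g',g''\}_-$. Multiplying $g$ by commutators, we may replace $\tau$ by $\tau+\sum_{a\in J}\gamma_a$ for any $J\subseteq\{1,\dots,j-1\}$, without changing $\alpha(g)\bar\beta(g)$. Now
\[
\sum_J(-1)^{j-1-|J|}\exp\Big(\tau+\sum_{a\in J}\gamma_a\Big)=\exp\tau\prod_{a=1}^{j-1}(\exp\gamma_a-1),
\]
and the component of the right hand side in $\mc{T}^{j-1}$ is $\gamma_1\cdots\gamma_{j-1}$. So the span contains all products $\alpha(g)\bar\beta(g)\gamma_1\cdots\gamma_{j-1}$.
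\end{proof}

\begin{lem}\label{onto}
If $p$ is odd and $S_0=\emptyset$, then $(\alpha,\beta,\theta)\colon\mc{G}\to U\times A\times\mc{T}$ is surjective.
\end{lem}

\begin{proof}
The values of $\chi'$ generate the ring $k$, and those of $\rho$ generate $R$. So $\alpha(\mc{G})$ is a $k$-subspace and $\beta(\mc{G})$ is an $R$-submodule. By Lemma \ref{span} and Nakayama's lemma, they equal $U$ and $A$. Complex conjugation acts on these with opposite signs, so $(\alpha,\beta)$ is surjective. Commutators then change $\theta$ by arbitrary elements $uw$, and these generate the group $\mc{T}$.
\end{proof}

\subsection{}
The next proposition is the key to the paper. It shows that the Frobenius elements govern the part of $\mc{M}$ which enters Lemma \ref{det}.

\begin{prop}\label{recip}
Let $\ell_1,\dots,\ell_r\notin S$ be distinct primes with $g_j=\Fr_{\ell_j}\in\mc{G}$, so that $\ell_j\in\mc{S}_Q$. Let $\tau_j\in\mc{T}$ lift $\theta(g_j)$. There are $\kappa_j\in\Fp^\times$ and a choice of the $\varepsilon_{v,j}$ such that the assumption of Lemma \ref{det} (2) holds for $\mc{M}$, with
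\[
u_j=-\kappa_j\alpha(g_j),\qquad \bar z_j=\bar\beta(g_j),\qquad
\bar M_j\equiv\kappa_j\tau_j\ \Big(\mathrm{mod}\ \sum_{j'}U\otimes\bar\beta(g_{j'})\Big).
\]
If $\mc{T}_0=0$, we can take all $\varepsilon_{v,j}=0$.
\end{prop}

\begin{proof}
As $\psi_j$ modulo $p$ is ramified at $\ell_j$, local duality gives $\kappa_j\in\Fp^\times$ such that $\inv_{\ell_j}(\psi_j\cup\upsilon)=\kappa_j\upsilon(g_j)$ for all unramified homomorphisms $\upsilon\colon G_{\ell_j}\to\mu_p$. For $j'\ne j$ we have $\inv_{\ell_j}(\psi_{j'}\cup\upsilon)=0$. By \eqref{first}, $\delta_{j'}\mb{e}_j$ is the cochain $-\psi_{j'}|_{G_{\ell_j}}$ placed at $\ell_j$. So the assertion on $u_j$ follows from \eqref{pairing} and \eqref{component}. The assertion on $\bar z_j$ was noted in \S\ref{matrix}.

Let $W'$ be the quotient of $W$ by the span of all $\bar\beta(g_{j'})$. Take $\phi\in W'^\vee$, and put $b=\phi\circ\bar\beta$; it vanishes on every $G_{\ell_{j'}}$. Regard $s\phi$ as an element of $A^*$, and lift it to $x\in\ker M$. Then $x_0=sb$ and $M_jx=s\,(1\otimes\phi)(\bar M_j)$. Since $g_j$ fixes $\Omega$, the character $\psi_j$ vanishes on $G_v$ for all $v\in S\cup\{\infty\}$. Hence
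\[
\delta_jx=s\,\big(\psi_j\cup b,\ (\varepsilon_{v,j}\,b|_{G_v})_v\big),
\]
and the factor after $s$ is a cocycle in $C^2_\Sigma(k(\chi))$. We apply \eqref{component} and let $\phi$ vary. This gives
\begin{equation}\label{trace}
\bar M_j=\Tr(\psi_j\cup\xi)+\sum_{v\in S}\varepsilon_{v,j}\inv_v\xi\qquad\text{in }U\otimes W',
\end{equation}
where $\xi$ is projected to $U\otimes W'$.

Now divide further by the image of $\mc{T}_0$. Then $\psi_j\cup\xi=d(-\psi_j\cup\theta)$. The restriction of $\theta$ to each $G_{\ell_{j'}}$ is an unramified homomorphism, since $\xi$ vanishes there. Therefore
\[
\Tr(\psi_j\cup\xi)=\sum_{v\in\Sigma\cup\{\infty\}}\inv_v(\psi_j\cup\theta)=\kappa_j\theta(g_j).
\]
So the first term of \eqref{trace} differs from $\kappa_j\tau_j$ by an element of the image of $\mc{T}_0$. We choose the $\varepsilon_{v,j}$ to cancel it.
\end{proof}

The maps $\alpha$, $\beta$ and $\theta$ are continuous, so they factor through a finite quotient of $G_S$. We are free to choose the decomposition groups at the auxiliary primes, as $I_n$ does not depend on them. Hence, by the Chebotarev density theorem, for each $g\in\mc{G}$ there is a set of primes $\ell$ of positive density for which $\Fr_\ell$ can be taken in $\mc{G}$, with the same values of $\alpha$, $\beta$ and $\theta$ as $g$. We say that such a prime \emph{realizes} $g$.

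\section{Proof of the main theorem}

\subsection{}
We first treat a fixed field $F$.

\begin{thm}\label{finite}
Let $\nu$ be a tuple of positive integers with sum $i\ge0$, and let $Q\ge Q_\nu$. Then
\[
\mf{D}_\nu+\mc{F}_{i-1}=\mc{F}_i .
\]
This remains true if finitely many primes are removed from $\mc{S}_Q$. In particular,
$\mf{T}_{i,F,N,\chi}=\mf{C}_{i,F,N,\chi}=\Fitt_i(\nabla;A)$.
\end{thm}

\begin{proof}
By Lemma \ref{coeff}, \eqref{minors} and Lemma \ref{det} (1), we have $\mf{D}_\nu\subseteq\mc{F}_i$.

Take any $u\in U$, any $g_1,\dots,g_r\in\mc{G}$, and any lifts $\tau_j$ of $\theta(g_j)$. Choose distinct primes $\ell_j$ which realize the $g_j$ and avoid the given finite set. By Proposition \ref{recip} and Lemma \ref{det} (2), the image of $\mf{D}_\nu$ in $\gr_i$ contains
\begin{equation}\label{leading}
\lambda_i\Big(u\prod_{j=1}^r\alpha(g_j)\bar\beta(g_j)\,\tau_j^{[\nu_j-1]}\Big).
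\end{equation}
Here we have dropped the non-zero scalar $\pm\prod_j\kappa_j^{\nu_j}$. The ambiguity in $\bar M_j$ is killed by the factor $\prod_j\bar\beta(g_j)$. By Proposition \ref{generate}, the arguments of $\lambda_i$ in \eqref{leading} span $U\cdot\mc{T}^{\nu_1}\cdots\mc{T}^{\nu_r}=U\cdot\mc{T}^i$. As $\lambda_i$ is surjective, $\mf{D}_\nu$ maps onto $\gr_i$. Nakayama's lemma gives the first assertion, and the last one follows by induction on $i$.
\end{proof}

\subsection{}
We now pass to the limit.

\begin{proof}[Proof of Theorem \ref{main}]
By \S\ref{limit} and \S\ref{relative}, the image of $\Fitt_i(\nabla_\infty;X^S_\chi)$ at the level $(m,N)$ is $\Fitt_i(\nabla;A)$. Ideals of $\Lambda_\chi$ are closed, so the first formula follows from Theorem \ref{finite}. If $S_0=\emptyset$, then $\nabla_\infty=X^S_\chi=X_\chi$, which gives (1).

In case (2), we have $\nabla_\infty/X^S_\chi\simeq\Lambda_\chi/(\gamma-1)$. This is a torsion module of projective dimension one, so \S\ref{relative} gives $\mf{T}_{i,\chi}=(\gamma-1)\Fitt_i(X^S_\chi)$.

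Let $p$ be odd. To compare $X_\chi$, $X_\chi^S$ and $\mf{X}_\chi$, we may assume that $\chi$ is faithful, so that $p$ splits completely in $F_0$. The maximal pro-$p$ quotient of $G_p$ has two generators. Hence the Galois group of the maximal abelian pro-$p$ extension of a $p$-adic completion of $F_\infty$ is a cyclic $\Z_p[[\gamma-1]]$-module. Its unramified quotient is $\Z_p$ with trivial action, so its inertia subgroup is the image of $\gamma-1$. Thus there is $x\in\mf{X}_\chi$ such that
\[
X^S_\chi=\mf{X}_\chi/\Lambda_\chi x,\qquad X_\chi=\mf{X}_\chi/\Lambda_\chi(\gamma-1)x .
\]
Adjoin the relation $x$ to a relation matrix of $\mf{X}_\chi$. Among the minors which define $\Fitt_i(X^S_\chi)$, let those involving this relation generate the ideal $\mf{b}$. Then $\Fitt_i(X^S_\chi)=\Fitt_i(\mf{X}_\chi)+\mf{b}$ and $\Fitt_i(X_\chi)=\Fitt_i(\mf{X}_\chi)+(\gamma-1)\mf{b}$. The last formula follows.
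\end{proof}

\subsection{}
We give an application, and show that the hypothesis on $\chi$ is needed.

\begin{cor}\label{dvr}
Suppose that $p$ is odd, $p\nmid[F:\Q]$ and $S_0=\emptyset$. Write $\mathrm{Cl}(F)_\chi\simeq\bigoplus_{j=1}^h\mc{O}/p^{e_j}$ with $h\ge1$ and $e_1\ge\dots\ge e_h\ge1$. Let $N>\sum_je_j$ and $Q\ge hp^N$. For $\ell\in\mc{S}_Q$, let $\partial_i(\ell)$ be the largest $e\le N$ such that $D_\ell^{(i)}c_\ell$ is divisible by $p^e$ in $(F(\ell)^\times/p^N)_\chi$. Then
\[
\partial_i(\ell)\ge e_{i+1}+\dots+e_h\qquad(1\le i\le h),
\]
and for a set of primes $\ell$ of positive density, equality holds for all these $i$ at once.
\end{cor}

The remaining number $e_1+\dots+e_h$ is the index of divisibility of $c_1$, by the case $i=0$ of Theorem \ref{finite}.

\begin{proof}
The module $(F(\ell)^\times/p^N)_\chi$ is free over $R=\mc{O}/p^N$, so the values $f(D^{(i)}_\ell c_\ell)$ form the ideal $p^{\partial_i(\ell)}R$. Hence the inequality follows from Theorem \ref{finite}.

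Choose bases $y_0,\dots,y_h$ of $P^2$ and $w_1,\dots,w_h$ of $P^{1*}$ with $M=\sum_{j\ge1}p^{e_j}y_jw_j$. Divide $\{2,\dots,h\}$ into blocks according to the value of $e_j$. Let $\tau$ be a block diagonal matrix on these indices, such that each block $\tau'$ of size $a$ satisfies $\det(1+t\tau')=1+t+\dots+t^a$. Companion matrices provide such blocks. By Lemma \ref{onto}, there is $g\in\mc{G}$ with $(\alpha,\bar\beta,\theta)(g)=(\bar y_1,\bar w_1,\bar\tau)$.

Let $\ell$ realize $g$. For $\nu=(i)$ and $u=\bar y_0$, the element \eqref{leading} is, up to sign, the class of the coefficient of $t^{i-1}$ in $\det(\mathrm{diag}(p^{e_2},\dots,p^{e_h})+t\tau)$. This determinant is the product over the blocks of the polynomials $\sum_{b=0}^ap^{e(a-b)}t^b$. In the expansion of the product, the coefficient of $t^{i-1}$ has exactly one term of least valuation, and that valuation is $e_{i+1}+\dots+e_h$. So its class in $\gr_i$ is non-zero.
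\end{proof}

\begin{exa}\label{trivial}
Theorem \ref{finite} fails for $\chi=1$, where we take $\nabla=H^2(\mc{O}_F[1/S],\mu_{p^N})$. Let $p$ be odd, and let $q\equiv1\pmod{p^2}$ be a prime modulo which $p$ is a $p$-th power. Let $F'$ be the compositum of the cyclic fields of degree $p$ and conductors $p^2$ and $q$. Let $F\subset F'$ have degree $p$ and conductor $p^2q$. Then $S=S_0=\{p,q\}$ and $\nabla/A\simeq R/\mf{b}$, where $\mf{b}$ is the augmentation ideal. Thus $\Fitt_i(\nabla;A)=\mf{b}$ for large $i$.

On the other hand, $p$ and $q$ split completely in their respective inertia fields in $F'(n)$. By the norm relations, the cyclotomic unit $c_n'$ of $F'(n)$ is killed by the norm elements of both inertia groups. So every equivariant image of $D_n^\nu c'_n$ in $\Z/p^N[\Gal(F'/\Q)]$ lies in the product of the augmentation ideals of these two groups. Since $c_n$ is the norm of $c'_n$ and $F(n)^\times/p^N$ injects into $F'(n)^\times/p^N$, each $f(D^\nu_nc_n)$ is the projection of such an image. Therefore $\mf{D}_\nu\subseteq\mf{b}^2\ne\mf{b}$ for all $\nu$.
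\end{exa}

\section{The case of two auxiliary primes}

In this section we prove Theorem \ref{two}. So $p$ is odd and $S_0=\emptyset$. Then $Y=0$, $\mc{T}_0=0$ and $P^1\otimes k=W^\vee$, and we take all $\varepsilon_{v,j}=0$. Choose $e\ge1$ with $\mf{m}^e=0$, and assume $Q\ge(2h+3)e\,p^N$.

\subsection{}
We first make the linear part of $\mc{M}$ generic.

\begin{prop}\label{pencil}
There are infinitely many $n=\ell_1\ell_2$ with $\beta(\Fr_{\ell_1})=\beta(\Fr_{\ell_2})=0$ and the following property. Modulo $\mf{m}$ and $(t_1,t_2)^2$, the $(h+3)\times(h+2)$ matrix $\mc{M}$ equals $t_1B_1+t_2B_2$, and the maximal minors of this pencil span two coprime forms.
\end{prop}

\begin{proof}
\emph{The first prime.} By Lemma \ref{onto}, there is $g_1\in\mc{G}$ such that $\beta(g_1)=0$, the map $\theta(g_1)\colon W^\vee\to U$ is injective, and $\alpha(g_1)$ is not in its image. Let $\ell_1$ realize $g_1$. Put $S'=S\cup\{\ell_1\}$, $V'=H^1(G_{S'},k(\chi'))$ and $U'=V'^\vee$. The model $P_{\ell_1}\otimes k$ has zero differential, so $U'=U\oplus k\mb{u}_1$. Let $B\colon k\mb{e}_1\oplus W^\vee\to U'$ be the map induced by $\delta_1$. By Proposition \ref{recip}, its $U$-component is bijective. Put $x_0=\mb{e}_1$, and let $x_1,\dots,x_h$ be a basis of $W^\vee$. Then
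\[
y_0=\mb{u}_1,\quad y_1=Bx_0,\quad\dots,\quad y_{h+1}=Bx_h
\]
is a basis of $U'$.

\emph{The second prime.} Define $\alpha'\colon G_{S'}\to U'(\chi')$ as in \S\ref{heis}. The cocycle $\bar\beta$ is locally trivial on $S\cup\{\infty\}$ and vanishes on $G_{\ell_1}$. So $\bar\beta\cup\alpha'=d\theta'$ for a cochain $\theta'\colon G_{S'}\to(U'\otimes W)(\omega)$, and $\theta'|_{G_{\ell_1}}$ is a homomorphism. Let $\upsilon\colon G_{S'}\to\mu_p$ be a Kummer cocycle of $\ell_1$. Subtracting a multiple of $\upsilon$, we may assume that $\theta'|_{G_{\ell_1}}$ is unramified.

Let $\mc{G}'\subseteq G_{S'}$ be the subgroup which fixes $\Omega$. The homomorphisms $\alpha'$ and $\beta$ are surjective on $\mc{G}'$, by the proofs of Lemmas \ref{span} and \ref{onto}. So are $\psi_1$ modulo $p$ and $\upsilon$, since they ramify at $\ell_1$ and $\Omega$ does not. By parity and \eqref{distinct}, no two of the four target modules share a composition factor. Hence the four values can be prescribed independently. Using commutators, we can prescribe $\theta'$ as well. By the Chebotarev density theorem, there are infinitely many $\ell_2$ with $g_2=\Fr_{\ell_2}\in\mc{G}'$ and
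\begin{gather*}
\psi_1(g_2)\not\equiv0\pmod p,\qquad\upsilon(g_2)\ne0,\qquad\beta(g_2)=0,\\
\theta'(g_2)x_j=y_j\quad(1\le j\le h),\qquad\alpha'(g_2)=y_{h+1}.
\end{gather*}
The second condition means that $\psi_2(\Fr_{\ell_1})\not\equiv0\pmod p$.

\emph{The pencil.} The model $P_n\otimes k$ has zero differential, so $B_j$ is the map induced by $\delta_j$ on cohomology. Pairing with $V'$ gives a surjection $\pr\colon P_n^2\otimes k\to U'$ with kernel $k\mb{u}_2$. Put $x_{h+1}=\mb{e}_2$. For $j\le h$, the term at $\ell_2$ in $\langle\delta_1x_j,a\rangle$ with $a\in V'$ is unramified. Together with \eqref{first}, this gives
\[
\pr\, B_1x_j=y_{j+1}\quad(0\le j\le h),\qquad B_1x_{h+1}=-\psi_1(g_2)\mb{u}_2 .
\]
Likewise, \eqref{first} and \eqref{pairing} give
\[
\pr\, B_2x_0=-\psi_2(\Fr_{\ell_1})y_0,\qquad \pr\, B_2x_{h+1}=-\kappa_2y_{h+1}.
\]
As in the proof of Proposition \ref{recip}, the restriction of $\pr\, B_2$ to $W^\vee$ is
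\[
\inv_{\ell_1}(\psi_2\cup\theta')+\inv_{\ell_2}(\psi_2\cup\theta')=\kappa_2\theta'(g_2),
\]
because both factors are unramified at $\ell_1$. So $\pr\, B_2x_j=\kappa_2y_j$ for $1\le j\le h$.

Thus $\pr(t_1B_1+t_2B_2)$ is triangular, and its determinant is a non-zero multiple of $t_2^{h+2}$. Moreover $B_1$ is injective, so some maximal minor of the pencil is not divisible by $t_2$.
\end{proof}

\subsection{}
It remains to recover the cokernel of the transpose of $\mc{M}$ from its minors.

\begin{proof}[Proof of Theorem \ref{two}]
Take $n$ as in Proposition \ref{pencil}. Put $\mc{R}=R[[t_1,t_2]]$ and $\varpi_j=(1+t_j)^Q-1$. Then $\varpi_1,\varpi_2$ is a regular sequence, and $R_n=\mc{R}/(\varpi_1,\varpi_2)$. Regard $\mc{M}$ as a matrix over $\mc{R}$, and let $I$ be its ideal of maximal minors. By \eqref{minors}, the image of $I$ in $R_n$ is $I_n$.

Two coprime binary forms of degree $h+2$ generate all forms of degree $2h+3$. By Nakayama's lemma, $(t_1,t_2)^{2h+3}\subseteq I+\mf{m}\mc{R}$, and hence $(t_1,t_2)^{(2h+3)e}\subseteq I$. By our assumption on $Q$, both $\varpi_j$ lie in $I$. In particular, $I$ has depth two. By the Hilbert--Burch theorem (\cite{Ei} Theorem 20.15), the maximal minors then give an exact sequence
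\[
0\longrightarrow\mc{R}^{h+2}\xrightarrow{\ \mc{M}\ }\mc{R}^{h+3}\longrightarrow\mc{R}\longrightarrow\mc{R}/I\longrightarrow0 .
\]
Let ${}^t\!\mc{M}$ be the transpose. Since the regular sequence $\varpi_1,\varpi_2$ kills $\mc{R}/I$, we obtain
\[
\Coker({}^t\!\mc{M})=\Ext^2_{\mc{R}}(\mc{R}/I,\mc{R})\simeq\Hom_{\mc{R}}(\mc{R}/I,R_n)=\ann_{R_n}(I_n).
\]
The ring $R_n$ is local and self-injective, so linear maps to $R_n$ separate the points of any module. Hence $\ann_{R_n}(I_n)=\ann_{R_n}(c_n)$.

Finally, set $t_1=t_2=0$. From the constant term of $\mc{M}$, we find
\[
\big(\ann_{R_n}(c_n)\big)_{H_n}\simeq P^{1*}/(Z_0+Rz_1+Rz_2)\oplus R^2=A\oplus R^2,
\]
because the class $\beta(\Fr_{\ell_j})$ of $z_j$ in $A$ is zero.
\end{proof}

\begin{thebibliography}{BKS}
\bibitem[An]{An} A.~Angurel, \emph{Ultra Kolyvagin systems and higher Fitting ideals of Iwasawa Selmer groups}, arXiv:2605.26917.
\bibitem[BG]{BG} D.~Burns and C.~Greither, \emph{On the equivariant Tamagawa number conjecture for Tate motives}, Invent.\ Math.\ \textbf{153} (2003), 303--359.
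\bibitem[BKS]{BKS} D.~Burns, M.~Kurihara and T.~Sano, \emph{On zeta elements for $\mathbb{G}_m$}, Doc.\ Math.\ \textbf{21} (2016), 555--626.
\bibitem[BSS]{BSS} D.~Burns, R.~Sakamoto and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems, II}, arXiv:1805.08448.
\bibitem[Da]{Da} H.~Darmon, \emph{A refined conjecture of Mazur--Tate type for Heegner points}, Invent.\ Math.\ \textbf{110} (1992), 123--146.
\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad.\ Texts in Math.\ \textbf{150}, Springer, 1995.
\bibitem[Fl]{Fl} M.~Flach, \emph{On the cyclotomic main conjecture for the prime $2$}, J.\ reine angew.\ Math.\ \textbf{661} (2011), 1--36.
\bibitem[KS]{KS} J.~S.~Kraft and R.~Schoof, \emph{Computing Iwasawa modules of real quadratic number fields}, Compositio Math.\ \textbf{97} (1995), 135--155.
\bibitem[Ku]{Ku} M.~Kurihara, \emph{Refined Iwasawa theory and Kolyvagin systems of Gauss sum type}, Proc.\ London Math.\ Soc.\ \textbf{104} (2012), 728--769.
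\bibitem[MR]{MR} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{168} (2004), no.\ 799.
\bibitem[Ne]{Ne} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).
\bibitem[Oh1]{Oh1} T.~Ohshita, \emph{The Euler system of cyclotomic units and higher Fitting ideals}, arXiv:0912.4854.
\bibitem[Oh2]{Oh2} T.~Ohshita, \emph{On the higher Fitting ideals of Iwasawa modules of ideal class groups over real abelian fields}, arXiv:1103.3384.
\bibitem[St]{St} P.~Stevenhagen, \emph{Redei reciprocity, governing fields, and negative Pell}, arXiv:1806.06250.
\bibitem[Th]{Th} F.~Thaine, \emph{On the ideal class groups of real abelian number fields}, Ann.\ of Math.\ \textbf{128} (1988), 1--18.
\end{thebibliography}

\end{document}
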